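\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Mat}{\mathsf{Mat}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Short proofs for blocks with normal abelian defect and abelian
inertial quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Kessar and Linckelmann proved that a block whose defect group is
normal and abelian, and whose inertial quotient is abelian, is isomorphic
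to its second Frobenius twist, both over an algebraically closed field
and over its Witt vectors. Over the field, they also found a quiver with
relations for the basic algebra. We give short proofs of both theorems.
The second is obtained in a sharper form: the basic algebra is a skew
group algebra over a quantum complete intersection, so that the
parameters in the relations are the same at every vertex.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note gives simpler proofs of the two main theorems of Benson, Kessar
and Linckelmann~\cite{BKL} on blocks with normal abelian defect group and
abelian inertial quotient. Those theorems build on work of Benson and
Green~\cite{BG}, Holloway and Kessar~\cite{HK}, and Benson and
Kessar~\cite{BK}. The first bounds a Frobenius number, an invariant whose
role in Donovan's conjecture is explained in~\cite{Kessar}. The second
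determines the basic algebra, and was extended to non-abelian defect
groups in~\cite{BKL2}.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and $\CO$ is $k$ or the ring of Witt vectors $W(k)$. We write $\sigma$
for the Frobenius automorphism of $\CO$, which induces
$\lambda\mapsto\lambda^p$ on $k$. The Frobenius twist $A^{(p^n)}$ of an
$\CO$-algebra $A$ is the ring $A$ with $\lambda\in\CO$ acting as
$\sigma^{-n}(\lambda)$. Cohomology classes of $L$ are inflated to
$P\rtimes L$ without change of notation.

\begin{theorem}[{\cite[Theorem 1.1]{BKL}}]\label{th:Fr}
Suppose that $L$ is an abelian $p'$-group of automorphisms of a finite
abelian $p$-group $P$. For every $\alpha\in H^2(L,\CO^\times)$, the
$\CO$-algebras $\CO_\alpha(P\rtimes L)$ and
$\CO_\alpha(P\rtimes L)^{(p^2)}$ are isomorphic.
\end{theorem}

The proof occupies Section~\ref{se:Fr}. The next statement is a sharpened
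form of \cite[Theorem~1.2]{BKL}.

\begin{theorem}\label{th:qu}
With $P$ and $L$ as above, let $\alpha\in H^2(L,k^\times)$, and put
\[ R=\{x\in L \mid \alpha(x,y)=\alpha(y,x)\text{ for all }y\in L\}. \]
Then $|L:R|=m^2$ for a positive integer $m$, and
$k_\alpha(P\rtimes L)\cong\Mat_m(\fA)$, where $\fA$ is the basic algebra
\[ \fA=\Bigl(k\langle w_1,\dots,w_r\rangle\big/
\bigl(w_iw_j-q_{ij}w_jw_i,\ w_i^{p^{n_i}}\bigr)\Bigr)\rtimes R. \]
Here the $q_{ij}$ are explicit roots of unity, and $R$ acts on each $w_i$
by a linear character. Replacing every $q_{ij}$ by $1$ gives the group
algebra $k(P\rtimes R)$.
\end{theorem}

The parameters, the quiver and the relations are specified in
Theorem~\ref{th:A}. The quiver is that of \cite[Theorem~4.14]{BKL}, where
the parameters $q_{i,j,\phi}$ depend also on a vertex $\phi$.

K\"ulshammer~\cite{Ku} showed that a block over $\CO$ with normal defect
group $P$ and inertial quotient $L$ has the form
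$\Mat_n(\CO_\alpha(P\rtimes L))$ for some $n$ and some
$\alpha\in H^2(L,\CO^\times)$. Since Frobenius twists commute with
forming matrix algebras, we obtain the statement for blocks.

\begin{cor}
A block of a finite group over $\CO$ with normal abelian defect group and
abelian inertial quotient is isomorphic to its second Frobenius twist.
When $\CO=k$, it is a matrix algebra over an algebra $\fA$ as in
Theorem~\ref{th:qu}.\qed
\end{cor}

\begin{remark}
For Theorem~\ref{th:Fr} we keep the idea of~\cite{BKL}, which is to
extend $x\mapsto x^p$ from $L$ to $P\rtimes L$ and to observe that it
raises commutators to the power $p^2$. There the extension is found by
passing to a Frattini quotient and lifting back with the
Schur--Zassenhaus theorem. Here it is read off from the standard
decomposition of $\bZ_pL$, and no cohomology is computed.

For Theorem~\ref{th:qu} we take from~\cite{BG,HK,BKL} the eigenvectors
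$w_i$ generating $kP$, and the device of multiplying by a group element
so as to centralise a matrix algebra. The difference is that we make the
$w_i$ invertible, and impose their nilpotence only at the end. They then
conjugate all blocks of $k_\alpha L$ to a single one, and it is enough to
compute one commutator there. This replaces the central extension, the
character theory of groups of class two, the centraliser theorem and the
arrow by arrow calculations of \cite[\S\S3--4]{BKL}. The resulting
Proposition~\ref{pr:matrix} is an instance of the graded Wedderburn
theorem (see~\cite{NvO}), but we prove it directly. Trading a cocycle for
$q$-commuting variables is also familiar from orbifolds with discrete
torsion; see for example~\cite{BL}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{th:Fr}.}\label{se:Fr}

Represent $\alpha$ by a normalised cocycle. The algebra
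$\CO_\alpha(P\rtimes L)$ has a basis $gu_x$ ($g\in P$, $x\in L$), with
$u_xu_y=\alpha(x,y)u_{xy}$ and $u_xg={}^xg\,u_x$. As $L$ is abelian,
\begin{equation}\label{eq:beta}
u_xu_yu_x^{-1}=\beta(x,y)u_y,\qquad\text{where}\quad
\beta(x,y)=\alpha(x,y)\alpha(y,x)^{-1}.
\end{equation}
The first formula shows that $\beta$ is an \emph{alternating
bicharacter}: it is a homomorphism in each variable, and $\beta(x,x)=1$.
In particular, its values are roots of unity of order prime to $p$. Such
a root of unity $\zeta\in\CO$ is determined by its image in $k$, and so
$\sigma(\zeta)=\zeta^p$.

\begin{lemma}\label{le:P}
The group $P$ is a direct product of $L$-invariant homocyclic subgroups,
and there is $\tau\in\Aut(P)$ with $\tau({}^xg)={}^{x^p}\tau(g)$ for all
$x\in L$ and $g\in P$.
\end{lemma}

\begin{proof}
By Maschke's theorem, $\bF_pL$ is a product of fields. Lifting
idempotents to the $p$-adic group ring, we get $\bZ_pL=\prod_j\Gamma_j$
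with each $\Gamma_j/p\Gamma_j$ a field. Since $\Gamma_j$ is free of
finite rank over $\bZ_p$, its non-zero elements are powers of $p$ times
units, so it is a principal ideal domain. Hence the $\bZ_pL$-module $P$
is a direct sum of modules of the form $\Gamma_j/p^n\Gamma_j$. These are
homocyclic groups.

Let $F$ be the automorphism of $\bZ_pL$ extending $x\mapsto x^p$ on $L$.
Modulo $p$ it is the $p$th power map, which fixes all idempotents. The
primitive idempotents of $\bZ_pL$ are permuted by $F$ and are distinct
modulo $p$, so each is fixed. Thus $F$ induces an automorphism of each
$\Gamma_j/p^n\Gamma_j$, satisfying $F(xc)=x^pF(c)$ for $x\in L$. Let
$\tau$ be the direct sum of these automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Fr}]
Put $A=\CO_\alpha(P\rtimes L)$ and write
$L=\langle x_1\rangle\times\dots\times\langle x_t\rangle$, with $x_i$ of
order $m_i$. Every unit of $\CO$ has an $m_i$th root, by Hensel's lemma,
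so some scalar multiple $v_i$ of $u_{x_i}$ satisfies $v_i^{m_i}=1$. The
algebra $A$ is generated by $P$ and the $v_i$, subject to the
multiplication in $P$ and
\[ v_i^{m_i}=1,\qquad v_ig={}^{x_i}g\,v_i,\qquad
v_iv_j=\beta(x_i,x_j)v_jv_i. \]
Indeed, these relations reduce every word to a multiple of one of the
basis elements $gv_1^{c_1}\cdots v_t^{c_t}$, $0\le c_i<m_i$.

By Lemma~\ref{le:P}, the elements $\tau(g)$ and $v_i^p$ satisfy the same
relations, except that $\beta(x_i,x_j)$ is replaced by
$\beta(x_i,x_j)^{p^2}=\sigma^2(\beta(x_i,x_j))$. So there is a ring
endomorphism of $A$ given by
\[ \lambda\mapsto\sigma^2(\lambda)\quad(\lambda\in\CO),\qquad
g\mapsto\tau(g)\quad(g\in P),\qquad v_i\mapsto v_i^p. \]
It permutes the above basis, because $p$ is prime to each $m_i$. It is
therefore an isomorphism of $\CO$-algebras $A^{(p^2)}\to A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On crossed products over quantum tori}\label{se:tori}

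From now on $\CO=k$. Let $q$ be an alternating bicharacter, with values
in $k^\times$, on a free abelian group $Y$ with basis
$\ell_1,\dots,\ell_r$. The \emph{quantum torus} $k_q[Y]$ is the algebra
generated by invertible elements $y_1,\dots,y_r$ subject to
$y_iy_j=q(\ell_i,\ell_j)y_jy_i$. It is $Y$-graded, the component of
degree $a=\sum a_i\ell_i$ having as basis the monomial
$y^a=y_1^{a_1}\cdots y_r^{a_r}$. We have $y^ay^b=q(a,b)y^by^a$. For
$X=\bZ^r$ we use the standard basis $\epsilon_1,\dots,\epsilon_r$, and
write $w_i$ and $w^a$ in place of $y_i$ and $y^a$.

In this section $L$ is any finite abelian $p'$-group, with a normalised
cocycle $\alpha$ and with characters $\psi_1,\dots,\psi_r$ that generate
$\hat L=\Hom(L,k^\times)$. For $a\in X$ put
$\psi^a=\psi_1^{a_1}\cdots\psi_r^{a_r}$. Given an alternating bicharacter
$q$ on $X$, let
\[ B(L,\alpha,q)=\bigoplus_{a\in X}k_\alpha L\cdot w^a,\qquad
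u_xw^a=\psi^a(x)w^au_x, \]
be the $\alpha$-twisted skew group algebra of $L$ over $k_q[X]$. It is
$X$-graded, as displayed.

Let $\beta$ be as in \eqref{eq:beta} and $R$ as in Theorem~\ref{th:qu},
so that $R=\{x\mid\beta(x,-)=1\}$. Put
\[ \Lambda=\{a\in X\mid\psi^a|_R=1\}. \]
The map $a\mapsto\psi^a|_R$ induces $X/\Lambda\cong\hat R$, so $\Lambda$
has index $|R|$ in $X$. The homomorphism $L/R\to\Hom(L/R,k^\times)$,
$xR\mapsto\beta(x,-)$, is injective, and hence bijective. Thus for each
$a\in\Lambda$ there is $g_a\in L$, unique modulo $R$, with
$\beta(g_a,-)=\psi^a$. The formula
\begin{equation}\label{eq:gamma}
\gamma(a,b)=\beta(g_b,g_a)
\end{equation}
defines an alternating bicharacter $\gamma$ on $\Lambda$.

Fix a basis $\ell_1,\dots,\ell_r$ of $\Lambda$ and a set $S$ of coset
representatives for $\Lambda$ in $X$. If $D$ is an algebra graded by $X$
or by $\Lambda$, we grade the algebra $\Mat_S(D)$ of $S\times S$ matrices
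by giving an entry of degree $c$ in position $(s,t)$ the degree $s+c-t$.
A tensor factor $\Mat_m(k)$ is always placed in degree zero.

\begin{prop}\label{pr:matrix}
We have $|L:R|=m^2$ for a positive integer $m$, and there is an
isomorphism of $X$-graded algebras
\[ B(L,\alpha,q)\cong\Mat_m(k)\otimes_k\Mat_S(k_{q\gamma}[\Lambda]). \]
\end{prop}

\begin{proof}
Write $B=B(L,\alpha,q)$ and $T=B_0=k_\alpha L$. The algebra $T$ is
semisimple by Maschke's theorem, and by \eqref{eq:beta} its centre has
the basis $u_z$, $z\in R$. Choose a primitive idempotent $e$ of $Z(T)$.
Then $Te\cong\Mat_m(k)$ for some $m$, and $u_ze=\chi(z)e$ for some
scalars $\chi(z)\in k^\times$. Each conjugate $e_a=w^ae(w^a)^{-1}$ is
again a primitive idempotent of $Z(T)$, and
\[ u_ze_a=\psi^a(z)\chi(z)e_a\qquad(z\in R). \]
So $e_a\ne e_b$, and hence $e_ae_b=0$, whenever $a-b\notin\Lambda$. Since
$|S|=|R|=\dim Z(T)$, it follows that $\sum_{s\in S}e_s=1$. Each $Te_s$ is
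conjugate to $Te$, so $|L|=|R|m^2$. Moreover,
\begin{equation}\label{eq:corner}
B\to\Mat_S(eBe),\qquad
h\mapsto\bigl(e(w^s)^{-1}h\,w^te\bigr)_{s,t\in S}
\end{equation}
is an isomorphism of graded algebras, with inverse
$(h_{st})\mapsto\sum_{s,t}w^sh_{st}(w^t)^{-1}$.

It remains to find $eBe$. For $a\in\Lambda$, the unit $d_a=u_{g_a}w^a$
commutes with $T$, because
\[ u_xd_au_x^{-1}=\beta(x,g_a)\psi^a(x)d_a=d_a. \]
In particular $u_{g_a}$ commutes with $d_b$ for $a,b\in\Lambda$, and so
\[ d_ad_bd_a^{-1}=w^ad_b(w^a)^{-1}=q(a,b)\psi^a(g_b)^{-1}d_b
=q(a,b)\gamma(a,b)d_b. \]
Thus $y_i\mapsto d_{\ell_i}$ defines a graded homomorphism
$\delta\colon k_{q\gamma}[\Lambda]\to B$ whose image commutes with $T$.
For $a\in\Lambda$, the element $\delta(y^a)$ is a unit of degree $a$, so
$B_a=T\delta(y^a)$ and $eB_ae=Te\,\delta(y^a)$. For $a\notin\Lambda$ we
have $eB_ae=Tee_aw^a=0$. Hence $h\otimes y\mapsto h\delta(y)$ is an
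isomorphism of graded algebras
$Te\otimes_kk_{q\gamma}[\Lambda]\to eBe$. Now apply \eqref{eq:corner}.
\end{proof}

The bicharacter $\gamma$ extends to $X$, as follows. By the elementary
divisor theorem, we may take $\ell_i=c_if_i$, for a basis $f_1,\dots,f_r$
of $X$ and positive integers $c_i$. Since $k$ is algebraically closed,
there is an alternating bicharacter $q$ on $X$ with
\begin{equation}\label{eq:q}
q(f_i,f_j)^{c_ic_j}=\gamma(\ell_i,\ell_j)\qquad(i<j).
\end{equation}
Its values are roots of unity, and it restricts to $\gamma$ on $\Lambda$.
We fix such a $q$ from now on.

\begin{cor}\label{co:trade}
As $X$-graded algebras,
$B(L,\alpha,1)\cong\Mat_m(k)\otimes_kB(R,1,q)$, where $R$ is equipped
with the characters $\psi_i|_R$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{pr:matrix} twice. For $(L,\alpha,1)$ it gives
$B(L,\alpha,1)\cong\Mat_m(k)\otimes_k\Mat_S(k_\gamma[\Lambda])$. For
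$(R,1,q)$ the groups $R$ and $\Lambda$ are unchanged, while the integer
$m$ and the bicharacter \eqref{eq:gamma} are replaced by $1$. So
$B(R,1,q)\cong\Mat_S(k_q[\Lambda])=\Mat_S(k_\gamma[\Lambda])$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The basic algebra.}\label{se:basic}

We return to the hypotheses of Theorem~\ref{th:qu}. The following choice
of generators for $kP$ is standard, and is also used in~\cite{BKL}.

\begin{lemma}\label{le:w}
There are elements $w_1,\dots,w_r\in kP$, positive integers $n_i$, and
characters $\psi_1,\dots,\psi_r$ generating $\hat L$, such that
\[ kP=k[w_1,\dots,w_r]/(w_1^{p^{n_1}},\dots,w_r^{p^{n_r}}),\qquad
{}^xw_i=\psi_i(x)w_i\quad(x\in L). \]
\end{lemma}

\begin{proof}
Suppose first that $P$ is homocyclic, of rank $r$ and exponent $p^n$.
The augmentation ideal $J$ of $kP$ is nilpotent, and $\dim J/J^2=r$. As
$L$ is an abelian $p'$-group, there are $L$-eigenvectors
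$w_1,\dots,w_r\in J$ lifting a basis of $J/J^2$. They generate $kP$, and
$w_i^{p^n}=0$ because
$(\sum_g\lambda_gg)^{p^n}=(\sum_g\lambda_g)^{p^n}$. Since
$\dim kP=p^{nr}$, no further relations are needed. For general $P$, take
the tensor product over the homocyclic factors in Lemma~\ref{le:P}.
Finally, $\bigcap_i\ker\psi_i$ acts trivially on $kP$ and so is trivial.
Hence the $\psi_i$ generate $\hat L$.
\end{proof}

Apply Section~\ref{se:tori} to these characters, and set
$q_{ij}=q(\epsilon_i,\epsilon_j)$, with $q$ given by \eqref{eq:gamma} and
\eqref{eq:q}. Let $\fA$ be the algebra displayed in Theorem~\ref{th:qu},
with $zw_iz^{-1}=\psi_i(z)w_i$ for $z\in R$. By Lemma~\ref{le:w},
replacing the $q_{ij}$ by $1$ turns it into $k(P\rtimes R)$.

Let $Q$ be the quiver with a vertex $[\phi]$ for each $\phi\in\hat R$,
and an arrow
\[ [\phi]\xrightarrow{\quad w_{i,\phi}\quad}[\phi\psi_i] \]
for each $\phi$ and each $1\le i\le r$. Here $\phi\psi_i$ stands for
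$\phi\cdot\psi_i|_R$, and paths are composed from right to left. The next
theorem completes the proof of Theorem~\ref{th:qu}.

\begin{theorem}\label{th:A}
We have $k_\alpha(P\rtimes L)\cong\Mat_m(\fA)$, and $\fA$ is basic.
Moreover $\fA\cong kQ/I$, where $I$ is the ideal given by the relations
\begin{gather*}
w_{i,\phi\psi_j}\,w_{j,\phi}=q_{ij}\,w_{j,\phi\psi_i}\,w_{i,\phi},\\
w_{i,\phi\psi_i^{p^{n_i}-1}}\cdots w_{i,\phi\psi_i}\,w_{i,\phi}=0,
\end{gather*}
for all $\phi\in\hat R$ and $1\le i,j\le r$.
\end{theorem}

\begin{proof}
Given an $X$-graded algebra $B$, take the subalgebra spanned by the $B_a$
with all $a_i\ge0$, and factor out its ideal spanned by those $B_a$ with
$a_i\ge p^{n_i}$ for some $i$. Call the result $\overline B$. It depends
only on the graded isomorphism type of $B$, and its formation commutes
with tensoring by $\Mat_m(k)$. We have
$\overline{B(L,\alpha,1)}=k_\alpha(P\rtimes L)$ by Lemma~\ref{le:w}, and
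$\overline{B(R,1,q)}=\fA$. So Corollary~\ref{co:trade} gives
$k_\alpha(P\rtimes L)\cong\Mat_m(\fA)$, and $\dim\fA=|P||R|$. The $w_i$
generate a nilpotent ideal of $\fA$ with quotient $kR\cong k^{|R|}$, so
$\fA$ is basic.

Let $e_\phi=|R|^{-1}\sum_{z\in R}\phi(z)^{-1}z$ be the primitive
idempotents of $kR$. Then $w_ie_\phi=e_{\phi\psi_i}w_i$, so
$[\phi]\mapsto e_\phi$ and $w_{i,\phi}\mapsto w_ie_\phi$ define a
surjection $kQ/I\to\fA$. Modulo $I$, each path is a multiple of one with
the same source whose labels $i$ are in order, and this is zero if some
label $i$ occurs $p^{n_i}$ or more times. Hence
$\dim kQ/I\le|R|\prod_ip^{n_i}=\dim\fA$, and the surjection is an
isomorphism.
\end{proof}

\begin{remark}
In \cite[Lemma 4.12\,(iii)]{BKL} the parameters $q_{i,j,\phi}$ are
normalised to be $n$th roots of unity, where $n$ is the order of the
class $\alpha$. This form of the relations also follows from the above.
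Identify $B(R,1,q)$ with $\Mat_S(k_\gamma[\Lambda])$ by
Proposition~\ref{pr:matrix}, taking for $e$ the idempotent of the trivial
character. If $\phi=\psi^s|_R$ with $s\in S$, then $e_\phi$ is the matrix
unit in position $(s,s)$. Let $s'\in S$ represent $s+\epsilon_i$. The
element $w_ie_\phi$ has degree $\epsilon_i$, so it is a non-zero multiple
of the matrix with the single entry $y^{s+\epsilon_i-s'}$ in position
$(s',s)$. Use these matrices as the arrows. In $k_\gamma[\Lambda]$, the
product $y^ay^b$ is $y^{a+b}$ times a product of values of $\beta$, and
$\beta^n=1$. So the relations of Theorem~\ref{th:A} take the same form,
with $q_{ij}$ replaced by scalars $q_{i,j,\phi}$ satisfying
$q_{i,j,\phi}^n=1$.
\end{remark}

\end{document}
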